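# The limit distribution of the nonparametric MLE in deconvolution: the Groeneboom–Wellner conjecture and its correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1992 Groeneboom and Wellner conjectured that, in deconvolution with a decreasing noise density, the nonparametric maximum likelihood estimator (NPMLE) has a pointwise Chernoff limit at rate $n^{1/3}$. We prove this when the noise density has one jump, for continuous mixing distributions and observations with a moment of order greater than two. For several commensurable jumps and bounded support we find the true limit, a stationary system of coupled convex minorants. It shows that the conjectured formula for several jumps is false in general, as is the competing conjecture of Groeneboom and Jongbloed for uniform noise. We also prove asymptotic normality of the kernel density estimator built on the NPMLE.

## 1. Introduction and results

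We observe i.i.d. variables $X_j=Y_j+Z_j$, $j\le n$. Here $Y_j\ge0$ has an unknown distribution function $F_0$, and the independent error $Z_j$ has a known density $k$. Put $g_F(x)=\int k(x-y)\,dF(y)$ and $g_0=g_{F_0}$.

Van Es and Uh [1] ask for the pointwise limit law of a deconvolution estimator, with explicit normalization, and for its dependence on the noise. They treat kernel estimators, which are sums of independent terms. We study this question for the NPMLE $\hat F_n$, a maximizer of $\sum_j\log g_F(X_j)$ over distribution functions on $[0,\infty)$. It needs no bandwidth, but it has no explicit form.

### What was known

Let $k$ be decreasing on $[0,\infty)$, with jumps $c_i$ at $0=a_0<\dots<a_m$. Let $\mathcal Z=\arg\min_v\{B(v)+v^2\}$, where $B$ is standard two-sided Brownian motion. Groeneboom and Wellner ([2, Theorem 5.4], restated as [3, Conjecture 6.1]) conjectured that, with $f_0=F_0'$,

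$$n^{1/3}\{\hat F_n(t_0)-F_0(t_0)\}\xrightarrow{d}\Big(\frac{4f_0(t_0)}{\sum_i c_i^2/g_0(t_0+a_i)}\Big)^{1/3}\mathcal Z. \tag{1}$$

This was known in two cases where the NPMLE is explicit: exponential noise [4], and uniform noise on $[0,1]$ with $F_0(1)=1$ (see [5]). Van Es, Jongbloed and van Zuijlen [6] obtained the limit (1) for $m=0$ for a different, isotonic inverse estimator. Groeneboom [7] obtained a Chernoff limit for uniform noise with an observed, continuously distributed width.

For uniform noise with $F_0(1)<1$, Groeneboom and Jongbloed [5] state two competing conjectures. One is (1). The other, which they favour, has the limit

$$\{4f_0(t_0)F_0(t_0)(1-F_0(t_0))\}^{1/3}\mathcal Z. \tag{2}$$

### Assumptions

**(K)** The density $k$ vanishes on $(-\infty,0)$, and for $x\ge0$
$$k(x)=c_0+\sum_{i=1}^m c_i1\{x>a_i\}+\int_0^xk',$$
where $c_0>0$, $c_1,\dots,c_m<0$ and $k'\le0$. For every $\eta>0$ there is $C_\eta$ such that
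$$|k'(x)|\le C_\eta\,k((x-\eta)_+),\qquad x\ge0. \tag{3}$$

**(F)** $F_0$ is continuous and $EX_1^p<\infty$ for some $p>2$. If $m\ge1$, the support $S$ of $F_0$ is bounded and all $a_i$ are integer multiples of some $a>0$.

If $k$ has bounded support, (3) just says that $k'$ is bounded. It also holds for half-normal and Pareto-type densities.

Moving mass to the next observation on its right never lowers the likelihood, so an NPMLE exists. Our results hold for every measurable choice of it.

### New results

**Theorem 1 (one jump).** Assume (K) with $m=0$, and (F). If $F_0$ is $C^1$ near $t_0$ and $f_0(t_0)>0$, then
$$n^{1/3}\{\hat F_n(t_0)-F_0(t_0)\}\xrightarrow{d}\{4f_0(t_0)g_0(t_0)/k(0)^2\}^{1/3}\mathcal Z .$$

With several jumps, different points of $S$ interact. Let $T$ be the smallest subset of $S$ that contains $t_0$ and has the following property: if $t\in T$ and $t+a_i-a_j\in S$, then $t+a_i-a_j\in T$. By (F), $T$ is finite. Put $\mathcal X=\{t+a_i:t\in T,\ 0\le i\le m\}$, $[k](x)=k(x+)-k(x-)$, and

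$$Q_{tt'}=\sum_{x\in\mathcal X}\frac{[k](x-t)\,[k](x-t')}{g_0(x)},\qquad t,t'\in T. \tag{4}$$

Assume that $F_0$ is $C^1$ near each $t\in T$, with $f_t:=f_0(t)>0$. Then $g_0>0$ on $\mathcal X$ by Lemma 3 below. The matrix $Q$ is positive definite, because $([k](x-t))_{x,t\in T}$ is triangular with diagonal $c_0$.

Let $W$ be a two-sided Brownian motion in $\mathbb R^T$ with $\operatorname{Cov}W(1)=Q$. A *solution* is a pair $(\xi,\Psi)$ of $\mathbb R^T$-valued processes, defined jointly with $W$, such that:

- **(L1)** $H_t(v):=\xi_t(v)+f_tv$ is nondecreasing and right-continuous for each $t$;
- **(L2)** $\Psi(v)=\Psi(0)+W(v)-Q\int_0^v\xi$;
- **(L3)** $\Psi_t\ge0$ and $\int\Psi_t\,dH_t=0$ for each $t$;
- **(L4)** the laws of $\Psi(v)$, $v\in\mathbb R$, form a tight family.

**Theorem 2 (the general limit).** Assume (K), (F) and the above smoothness at $T$. A solution exists, is almost surely determined by $W$, and is stationary. In the sense of finite-dimensional distributions in $v$,
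$$\Big(n^{1/3}(\hat F_n-F_0)(t+n^{-1/3}v)\Big)_{t\in T}\xrightarrow{d}\xi(v).$$
If $T=\{t_0\}$, then (1) holds.

Theorem 1 is the case $m=0$.

**Theorem 3 (both conjectures fail for uniform noise).** Let $k=1_{[0,1]}$, and let $F_0$ have a continuous positive density on $S=[0,2]$. Fix $t_0\in(0,1)$ and the values $F_0(t_0)$, $F_0(t_0+1)$, $f_0(t_0)$. The limit law at $t_0$ is then determined by $f_0(t_0+1)$, which can be any positive number. This law tends to (1) as $f_0(t_0+1)\to0$, and to (2) as $f_0(t_0+1)\to\infty$. These two laws differ. Hence (1) is false for all large $f_0(t_0+1)$, and (2) is false for all small $f_0(t_0+1)$.

**Theorem 4 (asymptotic normality after smoothing).** In the setting of Theorem 2, suppose that $k'$ is absolutely continuous away from the $a_i$, and that $k''$ also satisfies the bound (3). If $m\ge1$, suppose that $S$ is an interval and $k$ has bounded support. Let $w$ be a compactly supported $C^2$ density, and let $h\asymp n^{-\kappa}$ with $1/9<\kappa<1/3$. Then
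$$\sqrt{nh^3}\Big(\int\frac1h\,w\Big(\frac{t-y}h\Big)\,d(\hat F_n-F_0)(y)\Big)_{t\in T}\xrightarrow{d}N\Big(0,\;Q^{-1}\!\int w'^2\Big).$$

For $m=0$ the variance is $g_0(t_0)k(0)^{-2}\int w'^2$. For exponential noise this is the variance of the linear kernel estimator recorded in [1]. For uniform noise $(Q^{-1})_{tt}=F_0(t)(1-F_0(t))$, and this case is due to Groeneboom and Jongbloed [8].

Condition (F) is not part of the original conjecture. We make no claim when it fails, nor for noise densities without jumps.

### Method

The obstacle to (1) is a nonlocal term in the likelihood equations. The approach described in [3] is to show, through integral equations, that this term is a smooth functional. We show instead that $n^{1/3}(\hat F_n-F_0)$ tends *weakly* to zero, because a nonzero weak limit could be subtracted from $\hat F_n$ to increase the likelihood (Section 3). A weighted energy estimate then gives local tightness, and a convexity argument identifies the limit (Section 4).

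Coupled convex minorants appeared earlier in current status data with competing risks [9]. Groeneboom and Jongbloed [5] noticed that the coupling term is not negligible for uniform noise.

## 2. Preliminaries

Write $\delta=n^{-1/3}$, $\hat F=\hat F_n$, $\hat g=g_{\hat F}$ and $U_n=(\hat F-F_0)/\delta$. Let $P$ and $P_n$ be the true and empirical laws of the observations, with distribution functions $G_0$ and $G_n$. Constants $C$ may change from line to line. Set $k'=0$ on $(-\infty,0)$, and define
$$L_0U=\sum_ic_iU(\cdot-a_i),\qquad LU=L_0U+k'*U .$$
Note that $k'\in L^1\cap L^\infty$ and $\sum c_i+\int k'=0$.

By Fubini's theorem, $g_F$ is $LF$ with $F(x-a_i)$ replaced by its left limit for $i\ge1$. Thus $g_F\ge LF$, with equality off a countable set, and $g_0=LF_0$ is continuous. Also $g_F\le c_0$, the total variation of $g_F$ is at most $2c_0$, and $\|g_F-g_0\|_\infty\le2c_0\|F-F_0\|_\infty$.

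Choose $\beta>0$ with $\sum_{i\ge1}|c_i|e^{-\beta a_i}+\int|k'|e^{-\beta x}\le c_0/2$. If $U$ vanishes on $(-\infty,0)$ and $e^{-\beta x}U\in L^2$, Young's inequality gives
$$\|e^{-\beta x}U\|_2\le(2/c_0)\|LU\|_2. \tag{5}$$

Differentiating the log likelihood towards a point mass gives
$$\psi_n(\theta):=1-P_n\frac{k(\cdot-\theta)}{\hat g}\ge0\quad(\theta\ge0),\qquad\int\psi_n\,d\hat F=0. \tag{6}$$
In particular $P_n(g_F/\hat g)\le1$ for every $F$.

We use two standard facts [10, Theorem 2.7.5 and Lemma 3.4.2].

**(E1)** For a finite measure $\nu$ on $\mathbb R$, the functions with supremum norm and total variation at most $V$ satisfy $\log N_{[\,]}(\varepsilon,L^2(\nu))\le CV\nu(\mathbb R)^{1/2}/\varepsilon$.

**(E2)** If all functions $\rho$ in a class satisfy $P\rho^2\le r^2$ and $|\rho|\le b$, then
$$E\sup|(P_n-P)\rho|\le C\Big(\frac{\mathcal J}{\sqrt n}+\frac{b\mathcal J^2}{nr^2}\Big),\qquad\mathcal J=\int_0^r\sqrt{1+\log N_{[\,]}(\varepsilon,L^2(P))}\,d\varepsilon .$$

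By (6), and because $k(x-y)=0$ for $y>x$,
$$\int(1+y)^p\,d\hat F(y)=P_n\frac{\int(1+y)^pk(\cdot-y)\,d\hat F(y)}{\hat g}\le P_n(1+x)^p.$$
So, with probability tending to one, $\hat F$ belongs to
$$\mathcal F=\Big\{F:\int(1+y)^p\,dF\le E(1+X_1)^p+1\Big\}.$$

With the convention $0/0=0$, put
$$s_F=\frac{g_F-g_0}{g_F+g_0},\qquad s_n=s_{\hat F},\qquad q_n=\frac{2s_n}\delta,\qquad\Delta_n=\int\frac{(\hat g-g_0)^2}{\hat g+g_0}.$$

**Lemma 1.** There is a bounded nondecreasing function $\gamma$ with $\gamma(0+)=0$ such that, for every Borel set $E$,
$$\log N_{[\,]}\big(\varepsilon,\{s_F1_E:F\in\mathcal F\},L^2(P)\big)\le\gamma(P(E))/\varepsilon .$$

*Proof.* Fix $\alpha>0$ with $k(\alpha)>0$, and with $\alpha<a_1$ if $m\ge1$. For large $C$, the function $e^{Cx}k(x)$ is nondecreasing on $(-\infty,\alpha]$.

On $I_j=[j\alpha,(j+1)\alpha)$ write $g_F=u+v$, where $u$ comes from the mass of $F$ in $I_j$ and $v$ from the mass to its left. On $I_j$, the function $e^{Cx}u$ is nondecreasing and $v$ is nonincreasing. Since $\sqrt{u+v}$ is a Lipschitz function of $(\sqrt u,\sqrt v)$, the variation of $\sqrt{g_F}1_{I_j}$ is at most $Cb_j$, where $b_j^2=\sup_{I_j}g_F$.

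We have $k(x)\le C\int_{x-\alpha}^{x+\alpha}k$, and hence the same inequality for $g_F$. Thus $\sum_j(1+j)^pb_j^2\le C$ on $\mathcal F$. By Cauchy–Schwarz, on the block $D_l=\bigcup\{I_j:2^l\le j+1<2^{l+1}\}$ the supremum and variation of $\sqrt{g_F}$ are at most $C2^{l(1-p)/2}$.

We may assume $E\subset\{g_0>0\}$. Put $w_l=2^{l(1-p)/2}|E\cap D_l|^{1/2}\le C2^{l(2-p)/2}$. Apply (E1) to Lebesgue measure on $E\cap D_l$, with bracket size $\varepsilon w_l^{1/3}(\sum_jw_j^{2/3})^{-1/2}$. Together these give Lebesgue $L^2$ brackets of size $\varepsilon$ for $\sqrt{g_F}1_E$, with entropy at most $C(\sum_lw_l^{2/3})^{3/2}/\varepsilon$.

As $P(E)\to0$, each $|E\cap D_l|$ tends to zero, and so does the sum, by dominated convergence. Finally, $s_F$ is an increasing function of $\sqrt{g_F}$ with derivative at most $2/\sqrt{g_0}$. This converts the brackets into $L^2(P)$ brackets for $s_F1_E$. ∎

**Lemma 2.** $\Delta_n=O_p(\delta^2)$. Consequently $Pq_n^2$ and $\|e^{-\beta x}U_n\|_2$ are $O_p(1)$, and $\|\hat F-F_0\|_\infty\to0$ in probability.

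*Proof.* We use the convexity argument of [11]. Where $\hat g>0$,
$$g_0/\hat g=1-2s_n+s_n^2(1+g_0/\hat g). \tag{7}$$
Hence (6) gives $P_ns_n\ge0$. Since $2Ps_n=-\Delta_n$, we get
$$Ps_n^2\le\Delta_n\le2(P_n-P)s_n .$$
Lemma 1, (E2) and Markov's inequality give
$$\Pr(\hat F\in\mathcal F,\ 4^j\delta^2<\Delta_n\le4^{j+1}\delta^2)\le C2^{-3j/2},\qquad j\ge0.$$
Summing over large $j$ proves the first claim.

Next use $\|\hat g-g_0\|_2^2\le2c_0\Delta_n$ and (5). Distribution functions that converge locally in $L^2$ to a continuous distribution function converge uniformly. ∎

Call $t$ *regular* if $F_0(t-\eta)<F_0(t)<F_0(t+\eta)$ for all $\eta>0$. All but countably many points of $S$ are regular.

Let $O$ be the open set of points that have a neighbourhood, and an $\eta>0$, such that for all $\theta$ in that neighbourhood
$$g_F(x)\ge\eta\,k((x-\theta-\eta)_+)\quad\text{whenever }x\ge\theta\text{ and }\|F-F_0\|_\infty\le\eta .$$
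For $\theta$ in a compact subset of $O$ and $F$ uniformly close to $F_0$, this and (3) give
$$g_F(\theta+a_i)\ge1/C\ \text{ for all }i,\qquad|k'(x-\theta)|\le Cg_F(x)\ \text{ for all }x. \tag{8}$$
For $\theta\in O$ put $\ell_\theta=k'(\cdot-\theta)/g_0$, and
$$A_n(\theta)=P_n\frac{k'(\cdot-\theta)}{\hat g}-\int k',\qquad\bar A_n(\theta)=P(\ell_\theta q_n).$$

**Lemma 3.** Every regular point is in $O$. For compact $R\subset O$,
$$\|A_n+\delta\bar A_n\|_{L^4(R)}=O_p(n^{-1/2}).$$

*Proof.* Let $t$ be regular, and let $\alpha$ be as in Lemma 1. For small $\eta$, $F_0$ charges both $(t-\alpha/2,t-2\eta]$ and $(t+2\eta,t+\alpha/2]$. Every $F$ close to $F_0$ gives each of them mass at least $1/C$.

Let $|\theta-t|\le\eta$. For $\theta\le x\le t+\alpha/2$, the first interval gives $g_F(x)\ge k(\alpha)/C$. For larger $x$, the second gives $g_F(x)\ge k(x-\theta-\eta)/C$. So $t\in O$.

By (7), (8) and $P\ell_\theta=\int k'$, with probability tending to one,
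$$|A_n(\theta)+\delta\bar A_n(\theta)|\le\sup_{F\in\mathcal F}|(P_n-P)\ell_\theta(1-2s_F)|+CP_ns_n^2,\qquad\theta\in R.$$
By Lemma 1 and (E2), the supremum has mean at most $Cn^{-1/2}$, uniformly in $\theta$. By the bounded differences inequality, its fourth moment is at most $Cn^{-2}$. Integrate this bound over $R$. Likewise $P_ns_n^2=Ps_n^2+O_p(n^{-1/2})=O_p(n^{-1/2})$. ∎

**Lemma 4.** For $0<\eta<1$, let $\omega_n(\eta)$ be the supremum of $\delta^{-2}|(P_n-P)\rho|$ over the following functions:

- (a) all $\rho$ with total variation at most $1$, $|\rho|\le\eta^2$ and $P\rho^2\le\eta^2\delta^2$;
- (b) all $\rho=s_n1_E$, where $E$ is a union of at most $\log n$ intervals and $P(E)\le\eta$.

Then $\lim_{\eta\to0}\limsup_n\Pr(\omega_n(\eta)>\varepsilon)=0$ for every $\varepsilon>0$.

*Proof.* For (a), (E1) and (E2) bound the expected supremum by $C\sqrt\eta$.

For (b), Lemma 2 lets us restrict to $F\in\mathcal F$ with $Ps_F^2\le M^2\delta^2$, for a fixed large $M$. Round the endpoints of $E$ to a grid of quantiles of $P$. This gives sets $E^-\subset E\subset E^+$ with $P(E^+\setminus E^-)\le\varepsilon^2$, taken from at most $\exp\{C\log n\log(n/\varepsilon)\}$ pairs.

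Apply Lemma 1 to each $E^-$. The bracketing entropy at size $3\varepsilon$ is then at most $\gamma(\eta)/\varepsilon+C\log n\log(n/\varepsilon)$. By (E2), the expected supremum is at most $C\{\sqrt{M\gamma(\eta)}+\gamma(\eta)/M\}+o(1)$. ∎

## 3. The nonlocal terms vanish

**Proposition 5.** For compact sets $K\subset\mathbb R$, $K'\subset O$ and $K''\subset\mathbb R\setminus S$,
$$\sup_K|k'*U_n|+\sup_{K'}|\bar A_n|+\sup_{K''}|U_n|\to0\quad\text{in probability}. \tag{9}$$

*Proof.* **Step 1: reduction to a deterministic sequence.** Suppose that, along a subsequence, the left side of (9) exceeds $\varepsilon_0$ with probability greater than $\varepsilon_0$. We can then select one sample for each $n$ in a further subsequence, such that the left side exceeds $\varepsilon_0$ and:

- (i) $\Delta_n\le C\delta^2$ and $\|G_n-G_0\|_\infty\le Cn^{-1/2}$;
- (ii) $\delta^{-1}A_n+\bar A_n\to0$ in $L^2$ on compact subsets of $O$;
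- (iii) $\lim_{\eta\to0}\limsup_n\omega_n(\eta)=0$.

Indeed, by Lemmas 2–4 these properties follow from countably many requirements whose limiting failure probabilities sum to less than $\varepsilon_0$. Impose the first $j_n$ requirements, with $j_n\to\infty$ slowly. The rest of the proof is deterministic.

By (i), $\hat F\to F_0$ and $\hat g\to g_0$ uniformly. Along a subsequence,
$$e^{-\beta x}U_n\rightharpoonup e^{-\beta x}U\text{ in }L^2,\qquad q_n\rightharpoonup q\text{ in }L^2(P),\qquad U_n^2\,dx\to\mu\text{ vaguely},$$
where $\mu$ is a locally finite measure. Since $\|LU_n-q_ng_0\|_1=\Delta_n/\delta\to0$, we have $LU=qg_0$.

Translation is continuous in $L^2$, so $k'*U_n\to k'*U$ locally uniformly. By (8), locally in $O$,
$$P(\ell_\theta-\ell_{\theta'})^2\le C\|k'(\cdot-\theta)-k'(\cdot-\theta')\|_1 .$$
Hence $\bar A_n(\theta)\to\bar A(\theta):=P(\ell_\theta q)$ locally uniformly on $O$.

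On each open interval disjoint from $S$, the function $U_n$ is monotone. There it is locally uniformly bounded, and by Helly's theorem it converges to $U$ almost everywhere and locally in $L^2$. The convergence is locally uniform if $U=0$.

It therefore suffices to prove that $q=0$. Then $U=0$ by (5), and the left side of (9) tends to zero, a contradiction.

**Step 2: choice of a grid.** Fix $\eta>0$, and let $\varepsilon>0$ be small. If $S$ is bounded, put $b=\max S$. Otherwise choose $b$ with $P((b,\infty))<\varepsilon$.

Choose a compact $R_0\subset O$ with $|(S\cap[0,b])\setminus\operatorname{int}R_0|<\varepsilon$. In the open set $\{g_0>0\}\setminus\bigcup_i(S+a_i)$, choose a finite union $J_0$ of compact intervals that omits $P$-mass less than $\varepsilon$ of that set.

Call $[\theta,\theta+h]$ *clean* if one of the following holds:

- it is disjoint from $S$;
- it lies in $R_0$, and both endpoints are regular and are not atoms of $\mu$.

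For small $h$, the set of $\theta\le b$ for which this interval is not clean has measure less than $\varepsilon$. This holds because $S$ is closed, translation is continuous in $L^1$, and only countably many points of $S$ are excluded as endpoints. By averaging over $\tau$, there is a grid $\tau+h\mathbb Z$ whose non-clean cells with left endpoint at most $b$ have total length less than $\varepsilon$.

Put $\Gamma=\{0\}$ if $m=0$. If $m\ge1$, put $\Gamma=a\mathbb Z$ and take $a/h$ to be an integer. Let $R\subset R_0$ be the union of those cells that have left endpoint at most $b$, meet $S$, and have only clean $\Gamma$-translates. Put
$$J=J_0\cup\bigcup_i(R+a_i).$$
Then $J$ is a finite union of compact intervals, on which $g_0>0$. We have $|(S\cap[0,b])\setminus R|\le C\varepsilon$, with $C$ independent of $\varepsilon$ and $h$. So $P(J^c)\le\eta$ if $\varepsilon$ was chosen small enough. By construction,
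$$\text{each }J-a_i\text{ lies in the union of }R\text{ and a compact set disjoint from }S. \tag{10}$$

**Step 3: a competitor.** For a cell $I=[y,y']$ of $R$, let $u_I$ be the mean of $U$ over $I$. On $[y,y')$ define
$$\tilde F=\operatorname{median}\{F_0(y),\ \hat F-\delta u_I,\ F_0(y')\}.$$
Put $\tilde F=F_0$ elsewhere. This is a distribution function on $[0,\infty)$. Let $V_n=(\tilde F-F_0)/\delta$. Let $V=U-u_I$ on each cell $I$ of $R$, and $V=0$ elsewhere.

Inside $I$ we have $|V_n|\le|U_n-u_I|$. Since the endpoints are regular, $V_n=U_n-u_I$ eventually on each compact subinterval of $(y,y')$. Since they are not atoms of $\mu$, it follows that $U_n-V_n\to u_I$ strongly in $L^2(I)$. Thus $V_n\rightharpoonup V$. By (10) and Step 1,
$$e_n:=LU_n-L_0V_n\to qg_0-L_0V\quad\text{strongly in }L^2(J). \tag{11}$$

Put $\rho_n=1_J(\hat g-g_0-\delta L_0V_n)/\hat g$, which equals $\delta1_Je_n/\hat g$ almost everywhere. These functions have total variation at most some $M$ independent of $n$, and they tend to zero uniformly. By (11), $\rho_n/\delta$ converges in $L^2(P)$.

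Given $\eta'>0$, approximate this limit in $L^2(P)$ within $\eta'/2$ by a step function $\sigma$. Eventually $(\rho_n-\delta\sigma)/(M+1)$ is in class (a) of Lemma 4, with parameter $\eta'$. Also $(P_n-P)\sigma=o(\delta)$ by (i). Letting $\eta'\to0$ and using (iii), we get
$$(P_n-P)\rho_n=o(\delta^2). \tag{12}$$

**Step 4: comparison.** Since $g_{\tilde F}\ge g_0+\delta LV_n$, (6) gives
$$0\le P_n\big(1-g_0/\hat g-\delta LV_n/\hat g\big).$$
On $J^c$ we have $L_0V_n=0$, and there we use the bound $1-g_0/\hat g\le2s_n$ from (7). Also
$$P_n\frac{k'*V_n}{\hat g}=\int V_nA_n-\int L_0V_n .$$
Therefore
$$0\le P_n\rho_n+2P_n(s_n1_{J^c})+\delta\int L_0V_n-\delta\int V_nA_n .$$
Direct calculation gives
$$P\rho_n=\int_J(\hat g-g_0)-\delta\int L_0V_n-\delta^2\int_J\frac{e_nLU_n}{\hat g},\qquad2P(s_n1_{J^c})\le\int_{J^c}(\hat g-g_0).$$
Since $\int(\hat g-g_0)=0$, we obtain
$$\int_J\frac{e_nLU_n}{\hat g}\le\delta^{-2}(P_n-P)(\rho_n+2s_n1_{J^c})-\delta^{-1}\int V_nA_n .$$
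Let $n\to\infty$. By (11), (12) and (ii),
$$\int_Jq^2\,dP\le2\limsup_n\omega_n(\eta)+\int qL_0V+\int V\bar A .$$

By (8), the last two terms are at most $C\|V\|_2$, where $C$ depends on $R_0$ but not on the grid. Since $U$ is locally in $L^2$, we have $\|V\|_2\to0$ as $h\to0$. Hence
$$Pq^2\le\sup_{P(E)\le\eta}P(q^21_E)+2\limsup_n\omega_n(\eta).$$
Letting $\eta\to0$ gives $q=0$. ∎

## 4. Proof of Theorem 2

### 4.1 The local equations

Choose $\eta_0>0$ so small that the following hold. For $t\in T$, the interval $[t-2\eta_0,t+2\eta_0]$ lies in $O$, and $0<f_-\le f_0\le f_+$ on it. Each point $x-a_i\notin T$ with $x\in\mathcal X$ is at distance more than $2\eta_0$ from $S$. The latter is possible by the definition of $T$.

Put $N=\eta_0/\delta$. For $|v|\le2N$, $t\in T$ and $x\in\mathcal X$, define
$$\xi_{n,t}(v)=U_n(t+\delta v),\qquad H_{n,t}(v)=\frac{\hat F(t+\delta v)-F_0(t)}\delta,\qquad\Psi_{n,t}(v)=\frac{\psi_n((t+\delta v)+)}{\delta^2},$$
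$$B_{n,x}(v)=\delta^{-2}\{(G_n-G_0)(x+\delta v)-(G_n-G_0)(x)\}.$$
We work on the event that $\|\hat F-F_0\|_\infty$ is below a small constant. Its probability tends to one.

The jumps of $\psi_n$ occur at the almost surely distinct points $X_j-a_i$. By (8), those in our windows have size at most $C/n$. So (6) gives
$$0\le\Psi_{n,t}\le\delta^{-2},\qquad\Psi_{n,t}(v\pm)\le C\delta\quad\text{for }dH_{n,t}\text{-a.e. }v. \tag{13}$$

By (K) and $\sum c_i+\int k'=0$,
$$d\psi_n(\theta)=\sum_ic_i\Big\{\frac{dG_n(\theta+a_i)}{\hat g(\theta+a_i)}-d\theta\Big\}+A_n(\theta)\,d\theta .$$
After rescaling, this reads
$$d\Psi_n=dW_n-Q_n(v)\xi_n(v)\,dv. \tag{14}$$
Here $Q_n(v)$ is the matrix (4) with $g_0(x)$ replaced by $\hat g(x+\delta v)$. It is uniformly bounded and uniformly positive definite. The process $W_n$ is given by $W_n(0)=0$ and
$$dW_{n,t}=\sum_x\frac{[k](x-t)}{\hat g(x+\delta v)}\{dB_{n,x}-z_{n,x}\,dv\}+\delta^{-1}A_n(t+\delta v)\,dv, \tag{15}$$
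where
$$z_{n,x}(v)=(k'*U_n)(x+\delta v)+\sum_{i:\,x-a_i\notin T}c_iU_n(x-a_i+\delta v).$$

By Proposition 5, $z_{n,x}(v)$ and $\bar A_n(t+\delta v)$ are uniformly $o_p(1)$. By Lemma 3 and Hölder's inequality, uniformly in $v<v'$,
$$\int_v^{v'}|\delta^{-1}A_n+\bar A_n|(t+\delta u)\,du=O_p(\delta^{1/4})\,(v'-v)^{3/4}. \tag{16}$$

The local empirical processes $B_{n,x}$ converge jointly, locally uniformly in law, to independent Brownian motions with variance parameters $g_0(x)$. They also satisfy the usual bound
$$E\sup_{|v|\le u}|B_{n,x}(v_0+v)-B_{n,x}(v_0)|\le C\sqrt u. \tag{17}$$

The variation of $1/\hat g$ is bounded on our windows. On shrinking neighbourhoods of $x$ it is $o_p(1)$, by uniform consistency. Integration by parts in (15) therefore shows that $W_n\to W$ locally uniformly in law. Likewise $Q_n\to Q$ locally uniformly in probability.

For $|v_0|\le N$ put
$$M_n(v_0)=1+\sup_{|v|\le N}\frac{|W_n(v_0+v)-W_n(v_0)|}{1+|v|}.$$
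The same integration by parts bounds $M_n(v_0)$ by $C$ times the corresponding expression for $(B_{n,x})_x$, plus a term that is $o_p(1)$ uniformly in $v_0$. Summing (17) over dyadic $u$ gives
$$\limsup_n\Pr(M_n(v_0)>\lambda)\le C/\lambda,\quad\text{with }C\text{ independent of }v_0. \tag{18}$$

### 4.2 Tightness

**Lemma 6.** With probability tending to one, for all $|v_0|\le N$,
$$|\xi_n(v_0)|\le CM_n(v_0),\qquad|\Psi_n(v_0)|\le CM_n(v_0)^2 .$$

*Proof.* The argument is deterministic and the same for each $v_0$. Take $v_0=0$, drop the index $n$ from $\xi,H,\Psi,W$, and write $M=M_n(0)$.

Put $\varepsilon=f_-/4$. Let $r$ be the supremum of $1$ and of all $|v|\le N$ at which $\max_t|\xi_t(v)|>\varepsilon|v|$. By uniform consistency, we may assume that $r/N$ is smaller than any prescribed constant.

We have $d\xi_t=dH_t-f_0(t+\delta v)\,dv$, with $H_t$ nondecreasing. Comparison with the values at $\pm2r$ gives a constant $\Lambda\ge1$ such that
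$$|\xi_t(v)|\le\varepsilon(\Lambda r+|v|)\quad(|v|\le N),\qquad dH_t((-u,u])\le C(r+u)\quad(u\le N). \tag{19}$$

Suppose that $r>1$. Then $|\xi_t(v_1)|>\varepsilon r/2$ for some $t$ and some $|v_1|\le r$. By monotonicity of $H_t$, we have $|\xi_t|\ge\varepsilon r/4$ on an adjacent interval of length $\varepsilon r/(4f_+)$. Put $\chi(v)=(1+|v|/(\Lambda r))^{-4}$. Integrating over $(-N,N]$ and using (14),
$$r^3/C\le\int\chi\,\xi^\top Q_n\xi\,dv=\int\chi\,\xi\cdot dW-\int\chi\,\xi\cdot d\Psi. \tag{20}$$

By (19), $|\chi'\xi_t|\le4\varepsilon\chi=f_-\chi$. Therefore
$$d(\chi\xi_t)=\chi\,dH_t-b_t\,dv,\qquad\text{where }0\le b_t\le C\chi .$$

Integrate both terms on the right of (20) by parts. By (19) and $|W(v)|\le M(1+|v|)$, the first is at most $CMr^2$. For the second, the boundary terms are at most $C(r/N)^4\cdot N\cdot N^2$, and the terms containing $b_t$ are nonpositive because $\Psi_t\ge0$. Thus (13) gives
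$$-\int\chi\,\xi\cdot d\Psi\le\frac{Cr^4}N+\sum_t\int\chi(v)\Psi_t(v-)\,dH_t(v)\le\frac{Cr^4}N+C\delta r .$$
Hence $r^3\le C(Mr^2+r^4/N)$. Since $r/N$ is small, $r\le CM$. This also holds if $r=1$. Now (19) bounds $\xi(0)$.

Finally, $H_t(2r)-H_t(-2r)\ge4r(f_--\varepsilon)>0$. By (13), $\Psi_t\le C\delta$ at some point of $[-2r,2r]$. Integrating (14) from that point gives $\Psi_t(0)\le C(Mr+r^2)\le CM^2$. ∎

### 4.3 Existence, uniqueness and convergence

By Lemma 6 and (18), the triple $(W_n,\Psi_n(0),(H_n(v))_{v\in\mathbb Q})$ has subsequential limits in law. Use Skorokhod's representation along a convergent subsequence.

Then $H_n$ converges to a nondecreasing right-continuous $H$ at its continuity points. By (14), $\Psi_n$ converges locally uniformly to a process $\Psi$ satisfying (L2). Property (L3) follows from (13), and (L4) follows from Lemma 6 and (18). So every subsequential limit is a solution.

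For any solution, (L2) and (L4) imply that $v^{-2}\int_0^v\xi\to0$ in probability as $|v|\to\infty$. Since $f_t>0$, the support of $dH_t$ is almost surely unbounded in both directions.

Let $(\xi,\Psi)$ and $(\tilde\xi,\tilde\Psi)$ be solutions with the same $W$. Put
$$\zeta=\xi-\tilde\xi,\qquad\Phi=\Psi-\tilde\Psi,\qquad\mathcal E=\tfrac12\Phi^\top Q^{-1}\Phi .$$
Then $\Phi'=-Q\zeta$ and $\mathcal E'=-\Phi\cdot\zeta$. By (L3),
$$d\mathcal E'=\zeta^\top Q\zeta\,dv+\sum_t\big(\Psi_t\,d\tilde H_t+\tilde\Psi_t\,dH_t\big)\ge\zeta^\top Q\zeta\,dv .$$
So $\mathcal E$ is convex. A nonconstant convex function tends to infinity at one end of the line, and by (L4) this has probability zero. Hence $\mathcal E$ is constant and $\zeta=0$. Then $\Phi$ is constant, and (L3) forces $\Phi=0$.

Any two solutions can be coupled to be conditionally independent given $W$. It follows that the solution is a function of $W$ and is unique in law. A time shift of a solution is a solution for the shifted Brownian motion, so $(\xi,\Psi)$ is stationary.

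The process $\xi$ has only countably many jumps. By stationarity it is almost surely continuous at each fixed $v$. This proves convergence of the finite-dimensional distributions.

### 4.4 A single site

Write $\operatorname{GCM}(Y)$ for the greatest convex minorant of $Y$. We use the following observation.

**(G)** Suppose that $Y-\int_0^{\,\cdot}H_t=\lambda\Psi_t+\text{const}$, with $\lambda>0$. Then $H_t$ is the right derivative of $\operatorname{GCM}(Y)$, and $\lambda\Psi_t=Y-\operatorname{GCM}(Y)$.

Indeed, $Y-\lambda\Psi_t$ is a convex minorant of $Y$. It touches $Y$ on the support of $dH_t$, and it is affine on the complementary intervals, which are bounded.

It is classical [2] that the slope at zero of $\operatorname{GCM}(\sigma B(v)+fv^2/2)$ has the law of $(4f\sigma^2)^{1/3}\mathcal Z$. If $T=\{t_0\}$, then (G) applies with $Y(v)=W(v)/Q+f_0(t_0)v^2/2$, where $Q=\sum_ic_i^2/g_0(t_0+a_i)$. This gives (1), and completes the proofs of Theorems 1 and 2. ∎

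## 5. Proof of Theorem 3

Label the sites $t_0$ and $t_0+1$ by $1$ and $2$. Put $p_j=g_0(t_0+j)$ for $j=0,1,2$. Then $p_0=F_0(t_0)$, $p_0+p_1+p_2=1$, and
$$Q=\begin{pmatrix}1/p_0+1/p_1&-1/p_1\\-1/p_1&1/p_1+1/p_2\end{pmatrix}.$$
With $\Sigma=Q^{-1}$, we have $\Sigma_{11}=p_0(1-p_0)>1/Q_{11}$. The limits (1) and (2) are $(4f_1/Q_{11})^{1/3}\mathcal Z$ and $(4f_1\Sigma_{11})^{1/3}\mathcal Z$, so they differ.

Realize the solutions for all $f_2$ with the same $W$. We use a standard stability property. If continuous functions converge locally uniformly and share a lower bound $v^2/C-C$, then their Legendre transforms converge, and hence so do their convex minorants. The slopes converge wherever the limiting minorant is differentiable.

**The limit $f_2\to\infty$.** Put $b=Q_{21}f_1+Q_{22}f_2$, so that $b\to\infty$. By the second row of (L2) and by (G), $\Psi_2=Y-\operatorname{GCM}(Y)$ for
$$Y(v)=W_2(v)+bv^2/2+|Q_{21}|\int_0^vH_1 .$$
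Adding a convex function to $Y$ can only decrease $Y-\operatorname{GCM}(Y)$. Hence
$$0\le\Psi_2\le D_b:=W_2+bv^2/2-\operatorname{GCM}(W_2+bv^2/2),$$
and $D_b$ decreases in $b$.

For fixed $v_0$ and $\varepsilon>0$, and for large $b$, we have $W_2(v)+b(v-v_0)^2/2\ge W_2(v_0)-\varepsilon$ for all $v$. Thus $D_b(v_0)\to0$, locally uniformly by Dini's theorem. Also $D_1(v)=o(v^2)$, because $W_2(v)=o(v^2)$.

Multiply (L2) by $\Sigma$ and apply (G) to the first row. This shows that $H_1$ is the slope of the convex minorant of
$$(\Sigma W)_1(v)+f_1v^2/2-\Sigma_{12}\Psi_2(v).$$
The Brownian motion $(\Sigma W)_1$ has variance parameter $\Sigma_{11}$. Stability gives $\xi_1(0)\xrightarrow{d}(4f_1\Sigma_{11})^{1/3}\mathcal Z$.

**The limit $f_2\to0$.** By Brownian scaling, multiplying $(f_1,f_2)$ by $\lambda$ multiplies $\xi(0)$ by $\lambda^{1/3}$ in law. The first case, with the sites interchanged, therefore gives $\xi_2(0)=O_p(f_2^{1/3})$. By stationarity and (L1), $\xi_2\to0$ locally uniformly in probability. Moreover $\int_0^v\xi_2\ge\xi_2(0)v-f_2v^2/2$.

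By the first row of (L2), $H_1$ is the slope of the convex minorant of
$$\frac1{Q_{11}}\Big(W_1(v)+|Q_{12}|\int_0^v\xi_2\Big)+\frac{f_1v^2}2 .$$
Stability, applied along almost surely convergent subsequences, gives $\xi_1(0)\xrightarrow{d}(4f_1/Q_{11})^{1/3}\mathcal Z$. ∎

## 6. Proof of Theorem 4

Put $\lambda=h/\delta$ and $\phi(v)=\lambda^{-1/2}w'(-v/\lambda)$. After integration by parts, the vector in the theorem is $\int\phi\,\xi_n\,dv$. We have
$$\int\phi=0,\qquad\int\phi^2=\int w'^2,\qquad\int|\phi|\le C\lambda^{1/2},\qquad\int|\phi'|\le C\lambda^{-1/2}.$$
The range of $\kappa$ makes both $\lambda^{-1/2}$ and $\lambda^{1/2}h$ tend to zero as powers of $n$.

Bernstein's inequality on a grid of mesh $\delta$, with monotonicity of $G_n$ between grid points, bounds the oscillations of $B_{n,x}$ on all unit intervals in $[-2N,2N]$ by $O_p(\log n)$. Thus $\sup_{|v_0|\le N}M_n(v_0)=O_p(\log n)$. By Lemma 6, uniformly on $[-N,N]$,
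$$\xi_n=O_p(\log n),\qquad\Psi_n=O_p(\log^2n).$$

Since $g_0$ is Lipschitz near $\mathcal X$, we get $\hat g(x+\delta v)=g_0(x)+O_p(h)$ on the support of $\phi$. Hence $Q_n=Q+O_p(h)$ there. Integrating $\phi$ against (14) gives
$$Q\int\phi\,\xi_n\,dv=\int\phi\,dW_n+O_p(\lambda^{-1/2}\log^2n+\lambda^{1/2}h\log n). \tag{21}$$

We next show that the drift terms in (15) contribute $o_p(1)$. There are three kinds.

1. By (16), the term $\delta^{-1}A_n+\bar A_n$ contributes $O_p(h^{1/4})$.

2. Let $c_i'$ be the jump of $k'$ at $a_i$. Almost everywhere,
$$(k'*U_n)'=\sum_ic_i'U_n(\cdot-a_i)+k''*U_n,$$
$$\bar A_n'(\theta)=-\sum_ic_i'q_n(\theta+a_i)-\int k''(x-\theta)q_n(x)\,dx .$$
The bound (8) also holds for $k''$. So these derivatives are $O_p(\log n)$ near $\mathcal X$ and $T$ respectively. On the support of $\phi$, the corresponding integrands in (15) are within $O_p(h\log n)$ of constants. Since $\int\phi=0$, they contribute $O_p(\lambda^{1/2}h\log n)$.

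3. Points $y=x-a_i\notin T$ occur only if $m\ge1$, and they lie outside the interval $S$. Since $k$ has bounded support, mass at a fixed positive distance from $S$ sends at least a fixed fraction of its convolution with $k$ into $\{g_0=0\}$. But $\int_{\{g_0=0\}}\hat g\le\Delta_n$. So $U_n=O_p(\delta)$ near $y$, which contributes $O_p(\lambda^{1/2}\delta)$.

The function $\phi(v)\{1/\hat g(x+\delta v)-1/g_0(x)\}$ has variation $o_p(\lambda^{-1/2})$. By (17) and integration by parts,
$$\int\phi\,dW_{n,t}=\sum_x\frac{[k](x-t)}{g_0(x)}\int\phi\,dB_{n,x}+o_p(1).$$

The vector $(\int\phi\,dB_{n,x})_x$ is a sum of independent centred terms of size $O(\delta\lambda^{-1/2})$. Its covariance matrix tends to $\operatorname{diag}(g_0(x))\int w'^2$. By Lindeberg's theorem, $\int\phi\,dW_n\xrightarrow{d}N(0,Q\int w'^2)$. Together with (21), this proves the theorem. ∎
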